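\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\LT}{\textnormal{LT}}

\begin{document}
\title{Order norms on vector spaces with an order unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Paulsen and Tomforde that the order
norm on the hermitian part of an Archimedean ordered $*$-vector space has a
least and a greatest extension to the whole space, and that these differ
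unless the space is $\C$. The proof consists of rotating an element until its
real part has the largest possible norm. It also shows that the two
extensions agree only at the complex multiples of hermitian elements. In
addition, we include brief proofs of the complex form of Kadison's theorem
and of the universal property of the Archimedeanization.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kadison's theorem \cite{Kad} identifies a real vector space having an
Archimedean order unit with a space of continuous functions, and under this
identification the order norm becomes the supremum norm. The operator systems
of Choi and Effros \cite{CE} are complex spaces, and in a complex space the
order directly defines a norm only on the hermitian elements. One must then
ask how this norm extends.

Paulsen and Tomforde answered this question in \cite{PT}. They showed that
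there is a minimal extension $\|\cdot\|_m$ and a maximal extension
$\|\cdot\|_M$, and that all extensions are equivalent
\cite[Theorems~4.5 and~4.7, Proposition~4.9]{PT}. They also showed that for an
Archimedean space $V$ the two coincide exactly when $V\cong\C$, every other
such space having a continuum of extensions \cite[Theorem~5.13, \S5.4]{PT}.
We regard these statements together as the main theorem of \cite{PT}. To
separate the two norms, Paulsen and Tomforde represent $V$ as a space of
functions, construct from two normalized functions an element $F$ with
$\|F\|_m<\sqrt2$, and estimate an arbitrary decomposition of $F$ at two points
to obtain $\|F\|_M\geq\sqrt2$.

The same extensions occur in Banach space theory. Blecher and Hay
\cite[Lemma~1.2]{BH} point out that $\|\cdot\|_m$ is the Taylor
complexification norm, and $\|\cdot\|_M$ is by its definition the Bochnak
norm. These are the injective and projective norms on $\ell_2^2\otimes V_h$,
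and their extremal properties are well known; see Mu\~noz, Sarantopoulos, and
Tonge \cite{MST}. In finite dimensions, therefore, the two can also be
separated by the much more general theorem of Aubrun, Lami, Palazuelos,
Szarek, and Winter \cite[Theorem~2]{ALPSW} on gaps between injective and
projective norms. That proof, too, builds a test element from specially
chosen vectors.

Our aim is to show that no special element has to be built. Take any $v$, and
multiply it by a scalar of modulus one so that $\|\re v\|$ is as large as
possible. Then $\|\re v\|=\|v\|_m$. On the other hand,
\[
\|\re v\|^2+\|\im v\|^2\leq\|v\|_M^2,
\]
because the left side is at most the square of a third extension, the
Lindenstrauss--Tzafriri norm \cite{LT, MST}. So the minimal and maximal norms
can agree at $v$ only if the rotated element is hermitian. This argument uses
no representation theorem, no states, and no estimate of decompositions, and
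it works in every dimension. All three norms are classical. Our contribution
is this way of comparing them, together with the resulting description of the
elements at which $\|\cdot\|_m$ and $\|\cdot\|_M$ agree, which we have not
found in the literature.

We proceed in three parts. In \S\ref{sec-prelim} we fix terminology. In
\S\ref{sec-seminorms} we prove the main theorem, taking Taylor's formula as
the definition of $\|\cdot\|_m$. In \S\ref{sec-states} we verify that this
agrees with the definition by states used in \cite{PT}. The verification also
yields two other principal results of \cite{PT}: the complex Kadison theorem
and the universal property of the Archimedeanization. The method of
\S\ref{sec-states} is the standard one (compare \cite[\S II.1]{Alf} and
\cite[\S1]{BH}), and we claim no novelty for it. No result of the papers cited
above is assumed. We do not treat the decomposition seminorm or quotients by
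order ideals.

\section{Ordered $*$-vector spaces}\label{sec-prelim}

Throughout, $V$ is a nonzero complex vector space with a conjugate linear
involution $*$, and $V_h:=\{x\in V:x^*=x\}$ is its hermitian part. Each
$v\in V$ is uniquely of the form $\re v+i\im v$ with $\re v,\im v\in V_h$, and
$\re v=(v+v^*)/2$.

\begin{definition}
We call $V$ an \emph{ordered $*$-vector space} when it is equipped with a
convex cone $V^+\subseteq V_h$ such that $V^+\cap-V^+=\{0\}$, and we write
$x\leq y$ for $y-x\in V^+$. An \emph{order unit} is an element $e\in V_h$ such
that each $x\in V_h$ satisfies $x\leq re$ for some $r>0$. It is
\emph{Archimedean} if $x\geq0$ whenever $re+x\geq0$ for every $r>0$.
\end{definition}

Fix such a space and an order unit $e$, not assumed Archimedean. Taking $x=-e$
shows that $e\geq0$. Also $e\neq0$, since otherwise $\pm x\leq0$ for all
$x\in V_h$. Thus $re\geq0$ exactly when $r\geq0$. For $x\in V_h$ put
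\[
\|x\|:=\inf\{r\in\R:-re\leq x\leq re\}.
\]
Adding and scaling inequalities shows that this is a seminorm on $V_h$, with
$\|e\|=1$. If $e$ is Archimedean it is a norm, for then $\|x\|=0$ gives
$\pm x\geq0$.

\begin{definition}
An \emph{order seminorm} on $V$ is a complex seminorm $\nu$ such that
$\nu(v^*)=\nu(v)$ for $v\in V$ and $\nu(x)=\|x\|$ for $x\in V_h$.
\end{definition}

\section{Seminorms on ordered $*$-vector spaces}\label{sec-seminorms}

\subsection{Three order seminorms}

If $v=x+iy$ with $x,y\in V_h$, and $\lambda=a+ib$ with $a,b\in\R$, then
\begin{equation}\label{rotate}
\re(\lambda v)=ax-by\qquad\text{and}\qquad\im(\lambda v)=bx+ay.
\end{equation}
The seminorms of these two elements are continuous in $\lambda$, so the maxima
below exist.

\begin{definition}
For $v\in V$ let
\begin{align*}
\|v\|_m&:=\max_{|\lambda|=1}\|\re(\lambda v)\|,\\
\|v\|_\LT&:=\max_{|\lambda|=1}
 \bigl(\|\re(\lambda v)\|^2+\|\im(\lambda v)\|^2\bigr)^{1/2},\\
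\|v\|_M&:=\inf\Bigl\{\sum_{j=1}^n|\lambda_j|\,\|x_j\|:
 v=\sum_{j=1}^n\lambda_jx_j,\ \lambda_j\in\C,\ x_j\in V_h\Bigr\}.
\end{align*}
\end{definition}

\begin{proposition}\label{extremal}
All three are order seminorms, and every order seminorm $\nu$ satisfies
\[
\|v\|_m\leq\nu(v)\leq\|v\|_M\leq2\|v\|_m\qquad(v\in V).
\]
In particular, all order seminorms are equivalent, and they are norms when $e$
is Archimedean.
\end{proposition}

\begin{proof}
Each of the first two is a maximum of real seminorms and is unchanged when $v$
is multiplied by a scalar of modulus one. Hence each is a complex seminorm. By
\eqref{rotate}, replacing $v$ by $v^*$ has the same effect on the two
seminorms under the maximum as replacing $\lambda$ by $\overline\lambda$. For
hermitian $v$ these two seminorms are $|a|\,\|v\|$ and $|b|\,\|v\|$, where
$a^2+b^2=1$. So $\|\cdot\|_m$ and $\|\cdot\|_\LT$ are order seminorms.

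If $\nu$ is an order seminorm and $|\lambda|=1$, then
\[
\|\re(\lambda v)\|=\tfrac12\,\nu\bigl(\lambda v+(\lambda v)^*\bigr)\leq\nu(v).
\]
Thus $\|v\|_m\leq\nu(v)$, while $\nu(v)\leq\|v\|_M$ is the triangle inequality
for $\nu$. Since $\im v=\re(-iv)$, we have
$\|v\|_M\leq\|\re v\|+\|\im v\|\leq2\|v\|_m$.

Decompositions can be added, scaled, and conjugated, so $\|\cdot\|_M$ is a
$*$-invariant complex seminorm. On $V_h$ we have
$\|x\|=\|x\|_m\leq\|x\|_M\leq\|x\|$, so it is an order seminorm. Finally,
$\|v\|_m=0$ gives $\|\re v\|=\|\im v\|=0$, and hence $v=0$ when $e$ is
Archimedean.
\end{proof}

\subsection{When $\|\cdot\|_m$ and $\|\cdot\|_M$ agree}

\begin{theorem}\label{pointwise}
Let $v\in V$. Then $\|v\|_m=\|v\|_M$ if and only if $\|\im(\lambda v)\|=0$ for
some $\lambda$ of modulus one. When $e$ is Archimedean, this says that $v$ is
a complex multiple of a hermitian element.
\end{theorem}

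\begin{proof}
Choose $\lambda$ of modulus one with $\|\re(\lambda v)\|=\|v\|_m$. Since
$\|\cdot\|_\LT$ is an order seminorm,
\begin{equation}\label{key}
\|v\|_m^2+\|\im(\lambda v)\|^2\leq\|v\|_\LT^2\leq\|v\|_M^2.
\end{equation}
So $\|v\|_m=\|v\|_M$ forces $\|\im(\lambda v)\|=0$. Conversely, if
$|\lambda|=1$ and $\|\im(\lambda v)\|=0$, then
$\|v\|_M=\|\lambda v\|_M\leq\|\re(\lambda v)\|\leq\|v\|_m$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $e$ is Archimedean. Then $\|\cdot\|_m=\|\cdot\|_M$ if and only if
$V\cong\C$. Otherwise $V$ has at least a continuum of order norms.
\end{theorem}

\begin{proof}
If $V=\C e$, every order norm takes the value $|z|$ at $ze$. If not, take any
$h\in V_h\setminus\R e$ and let $v:=e+ih$. For $\lambda=a+ib$ of modulus one,
$\im(\lambda v)=be+ah\neq0$, so $\|v\|_m<\|v\|_M$ by Theorem~\ref{pointwise}.
The order norms $t\|\cdot\|_m+(1-t)\|\cdot\|_M$, for $0\leq t\leq1$, then take
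distinct values at $v$.
\end{proof}

\begin{remark}
The order played no part here beyond supplying the norm on $V_h$. The same
proof shows that the Taylor and Bochnak norms on the complexification of any
real normed space agree at $x+iy$ precisely when $x$ and $y$ are linearly
dependent.
\end{remark}

\begin{example}
The estimate \eqref{key} can be exact. Give $\C^2$ its usual order and unit,
and let $v=(1,i)$, an element also considered in \cite[\S5.4]{PT}. The maximum
$\|v\|_m=1$ is attained at $\lambda=1$, where $\|\im v\|=1$, so \eqref{key}
gives $\|v\|_M\geq\sqrt2$. The decomposition
$v=\frac{1+i}2(1,1)+\frac{1-i}2(1,-1)$ shows that equality holds.
\end{example}

\section{States and function systems}\label{sec-states}

\subsection{States}

\begin{definition}
A \emph{state} is a linear map $f:V\to\C$ with $f(e)=1$ and
$f(V^+)\subseteq[0,\infty)$. We write $S(V)$ for the set of states, with the
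topology of pointwise convergence.
\end{definition}

For $x\in V_h$ put $p(x):=\inf\{r\in\R:x\leq re\}$. This is finite, because
$-se\leq x\leq re$ implies $r\geq-s$. The functional $p$ is sublinear, with
$p(\pm e)=\pm1$ and $\|x\|=\max\{p(x),p(-x)\}$. If $f$ is a state and
$x\leq re$, then $f(x)=r-f(re-x)$ is real and at most $r$. Hence $f\leq p$ on
$V_h$, and $\re f(v)=f(\re v)$ for all $v\in V$.

The next lemma is a case of the Hahn--Banach theorem. For completeness we
prove it by the known method of minimal sublinear functionals; see \cite{Sim}.

\begin{lemma}\label{states}
For each $x\in V_h$ there is a state $f$ with $f(x)=p(x)$. Consequently
$p(x)=\max_{f\in S(V)}f(x)$ and $\|x\|=\max_{f\in S(V)}|f(x)|$.
\end{lemma}

\begin{proof}
For a sublinear $q:V_h\to\R$ and $y\in V_h$, set
\[
q_y(z):=\inf_{t\geq0}\bigl(q(z+ty)-tq(y)\bigr).
\]
Then $-q(-z)\leq q_y(z)\leq q(z)$, and adding and scaling the parameters $t$
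shows that $q_y$ is sublinear. Taking $t=1$ gives $q_y(-y)\leq-q(y)$.

Every sublinear $q\leq p$ satisfies $q(z)\geq-p(-z)$, so a chain of such
functionals has a finite, sublinear pointwise infimum. By Zorn's lemma there
is a minimal sublinear $g\leq p_x$. Minimality gives $g_y=g$, and hence
$g(-y)\leq-g(y)$, for every $y$. Thus $g$ is odd as well as sublinear, and so
it is linear. Moreover,
\[
p(x)\geq g(x)=-g(-x)\geq-p_x(-x)\geq p(x).
\]
From $g\leq p$ we get $g(e)=1$, and $g(-y)\leq0$ whenever $y\geq0$. Therefore
$f(v):=g(\re v)+ig(\im v)$ is the required state.
\end{proof}

\subsection{Kadison's theorem and the Archimedeanization}

Part (1) of the following theorem shows that $\|\cdot\|_m$ is the minimal
order seminorm of \cite[Definition~4.4]{PT}. The last assertion is
\cite[Theorem~5.2]{PT}.

\begin{theorem}\label{kadison}
The space $S(V)$ is compact Hausdorff, and $\Phi(v)(f):=f(v)$ defines a
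$*$-preserving linear map $\Phi:V\to C(S(V))$ with $\Phi(e)=1$. Furthermore:
\begin{enumerate}
\item $\|v\|_m=\sup_{f\in S(V)}|f(v)|=\|\Phi(v)\|_\infty$ for all $v\in V$;
\item for $x\in V_h$, we have $\Phi(x)\geq0$ if and only if $re+x\geq0$ for
all $r>0$.
\end{enumerate}
If $e$ is Archimedean, then $\Phi$ is an order isomorphism onto its range and
is isometric for the minimal order norm.
\end{theorem}

\begin{proof}
By Lemma~\ref{states},
\[
\sup_f|f(v)|=\sup_{|\lambda|=1}\,\sup_f|f(\re(\lambda v))|
=\sup_{|\lambda|=1}\|\re(\lambda v)\|=\|v\|_m,
\]
which is (1). So states are bounded, the topology of $S(V)$ is the weak-$*$
topology, and $S(V)$ lies in the compact product
$\prod_{v\in V}\{z\in\C:|z|\leq\|v\|_m\}$. It is closed there, since the
conditions defining a state pass to pointwise limits. The map $\Phi$ is
clearly linear and unital, and it preserves $*$ because states are real on
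$V_h$. By Lemma~\ref{states} again, $\Phi(x)\geq0$ if and only if
$p(-x)\leq0$, which is (2).

If $e$ is Archimedean, then $\|\cdot\|_m$ is a norm, so $\Phi$ is injective.
Hence $\Phi(v)\geq0$ implies that $v=v^*$, and then $v\geq0$ by (2). The
converse implication is immediate.
\end{proof}

For any order unit $e$, the range $\Phi(V)$ with the pointwise order has $1$
as an Archimedean order unit. The kernel of $\Phi$ is
$N:=\bigcap_{f\in S(V)}\ker f$, and by (2) the positive cone of $\Phi(V)$ is
the image of $\{x\in V_h:re+x\geq0\text{ for all }r>0\}$. Thus $\Phi(V)$ is
the \emph{Archimedeanization} $V/N$ constructed in \cite[\S3.2]{PT}, and we
recover its universal property \cite[Theorem~3.16]{PT}.

\begin{corollary}
Let $W$ be an ordered $*$-vector space with an Archimedean order unit, and let
$\phi:V\to W$ be linear, unital, and positive. Then
$\phi=\widetilde\phi\circ\Phi$ for a unique positive linear map
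$\widetilde\phi:\Phi(V)\to W$. Among unital positive linear surjections from
$V$ onto Archimedean spaces, this property determines $\Phi$ up to unital
order isomorphism.
\end{corollary}

\begin{proof}
Suppose that $\Phi(v)\geq0$. For each state $g$ of $W$, the map $g\circ\phi$
is a state of $V$, so $g(\phi(v))\geq0$. Theorem~\ref{kadison}, applied to
$W$, gives $\phi(v)\in W^+$. Using this for $\pm v$ shows that $\phi$ vanishes
on $\ker\Phi$. Hence $\widetilde\phi(\Phi(v)):=\phi(v)$ is well defined and
positive, and it is the only possible choice. Two surjections with this
property factor through each other, and by surjectivity the two factoring maps
are mutually inverse.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alf} E.~M.~Alfsen, \emph{Compact Convex Sets and Boundary Integrals},
Springer-Verlag, 1971.

\bibitem{ALPSW} G.~Aubrun, L.~Lami, C.~Palazuelos, S.~J.~Szarek, and
A.~Winter, \emph{Universal gaps for XOR games from estimates on tensor norm
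ratios}, Comm. Math. Phys. \textbf{375} (2020), 679--724; arXiv:1809.10616.

\bibitem{BH} D.~P.~Blecher and D.~M.~Hay, \emph{Base norm spaces--classical,
complex, and noncommutative}, preprint, 2026, arXiv:2602.03446.

\bibitem{CE} M.-D.~Choi and E.~G.~Effros, \emph{Injectivity and operator
spaces}, J. Funct. Anal. \textbf{24} (1977), 156--209.

\bibitem{Kad} R.~V.~Kadison, \emph{A representation theory for commutative
topological algebra}, Mem. Amer. Math. Soc. \textbf{7} (1951).

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces
I}, Springer-Verlag, 1977.

\bibitem{MST} G.~A.~Mu\~noz, Y.~Sarantopoulos, and A.~Tonge,
\emph{Complexifications of real Banach spaces, polynomials and multilinear
maps}, Studia Math. \textbf{134} (1999), 1--33.

\bibitem{PT} V.~I.~Paulsen and M.~Tomforde, \emph{Vector spaces with an order
unit}, Indiana Univ. Math. J. \textbf{58} (2009), 1319--1359;
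arXiv:0712.2613. Numbering follows the arXiv version.

\bibitem{Sim} S.~Simons, \emph{Formes sous-lin\'eaires minimales},
S\'eminaire Choquet, Initiation \`a l'analyse \textbf{10} (1970--1971),
expos\'e 23, 1--8.

\end{thebibliography}

\end{document}
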